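# Splitting Treewidth is Almost Lossless

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri and Chuzhoy conjectured in 2013 that every graph of treewidth $k$ contains $h$ vertex-disjoint subgraphs of treewidth at least $r$ whenever $hr\le k/\mathrm{polylog}\,k$. They proved the statement with $hr^2$ or $h^3r$ in place of $hr$. We show that
$$hr\cdot 2^{O(\sqrt{\log r\,\log\log k})}\le k/\mathrm{polylog}\,k$$
suffices. Thus the conjecture holds up to a factor $k^{o(1)}$, which determines the polynomial trade-off between $h$ and $r$. The conjecture with a purely polylogarithmic loss remains open.

## 1 Introduction

Suppose that a graph of treewidth $k$ is to be split into $h$ vertex-disjoint subgraphs, each of treewidth at least $r$. How large can $h$ and $r$ be? The complete graph shows that we need $hr\le k$, and cubic expanders of logarithmic girth show that a further logarithmic factor is lost already for $r=2$. The question arises in proofs of Erdős–Pósa theorems and of parameterized algorithms, where one needs many disjoint copies of a structure that is forced by treewidth $r$.

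The Excluded Grid Theorem of Robertson and Seymour [15] gives a qualitative answer. A $g\times g$ grid minor is forced by treewidth $g^9\,\mathrm{polylog}\,g$, as shown by Chuzhoy and Tan [9], and Hajiaghayi [10] recently lowered the exponent to $6$. However, treewidth $\Omega(g^2\log g)$ is necessary [16], and a grid needs $\Omega(hr^2)$ vertices to contain our subgraphs. Hence no bound for grid minors can give a condition weaker than $hr^2\le k$.

Chekuri and Chuzhoy [3] bypassed grids and proved that either of the conditions $hr^2\le k/\mathrm{polylog}\,k$ and $h^3r\le k/\mathrm{polylog}\,k$ is sufficient. They also proposed the following common strengthening.

**Conjecture 1** ([3]). *Every graph of treewidth $k$ contains $h$ vertex-disjoint subgraphs of treewidth at least $r$ whenever $hr\le k/\mathrm{polylog}\,k$.*

For fixed $r$, Cames van Batenburg, Huynh, Joret, and Raymond [2] obtained the optimal order $h\log h$. When both $h$ and $r$ grow polynomially with $k$, the two bounds of [3] are, to our knowledge, still the best ones.

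### Our results

**Theorem 2.** *There is a constant $c$ such that every graph of treewidth at least $k\ge4$ contains $h$ vertex-disjoint subgraphs of treewidth at least $r$, provided that*
$$h\,r\cdot 2^{c\sqrt{\log r\,\log\log k}}\cdot(\log k)^c\le k .$$

This has the following consequences.

* For every $\varepsilon\in(0,1]$, the condition $hr^{1+\varepsilon}\le k/(\log k)^{O(1/\varepsilon)}$ suffices. This follows from the inequality of arithmetic and geometric means.
* For fixed $x,y>0$ and large $k$, treewidth $k$ forces $k^x$ disjoint subgraphs of treewidth $k^y$ if $x+y<1$. This is false for $x+y>1$, and it was known for $x+2y<1$ and for $3x+y<1$. In the case $h=r$, the guarantee rises from $k^{1/3-o(1)}$ to the optimal $k^{1/2-o(1)}$.

We do not prove Conjecture 1 in full, since the factor $2^{c\sqrt{\log r\log\log k}}$ is subpolynomial but in general not polylogarithmic.

### Techniques

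Our approach is related to an idea from the algorithm of Bezáková, Curticapean, Dell, and Fomin [1] for long detours, which builds on work of Leaf and Seymour [12] and of Raymond and Thilikos [14]. To find a subdivided $K_4$ in linear treewidth, they place a forest on one side of a separation, with its leaves in a set that is linked on the other side. They then complete the forest by a linkage. The way in which this linkage pairs up the leaves cannot be controlled, so they show that every pairing is good.

Our scheme is similar, with two main differences. First, our counterparts of the trees of the forest are well-linked subgraphs whose treewidth is small after few vertex deletions. We grow them one at a time, and each one raises the order of a minimum separation. Second, we handle the uncontrolled pairings by a win/win argument. If the linkages keep large bundles of paths together, then we can route whole bundles and obtain the desired subgraphs. If they scatter the bundles, then we rebuild the entire structure from much smaller parts. A rebuilding step costs a polylogarithmic factor, and only $O(1+\sqrt{\log r/\log\log k})$ steps can occur.

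Several tools are borrowed. Well-linked decompositions go back to Räcke [13] and to Chekuri, Khanna, and Shepherd [6], and Lemma 21 is a relative of the deletable edge lemma in [7]. Path-of-sets systems are due to Chekuri and Chuzhoy [5], who combined them in [4] with the cut-matching game of Khandekar, Rao, and Vazirani [11]. The structure in Lemma 20 is a thick variant of the crossbars of Chuzhoy and Tan [9].

In §2 we collect definitions and known results. In §3 we give the win/win argument and deduce Theorem 2. In §4 we construct the analogue of the forest.

## 2 Preliminaries

Logarithms are binary, and *disjoint* means vertex-disjoint. We write $\mathrm{tw}(G)$ for the treewidth of $G$, and $e(X,Y)$ for the number of edges between disjoint vertex sets $X$ and $Y$. A multigraph has *expansion* $\eta$ if $e(X,\bar X)\ge\eta\min(|X|,|\bar X|)$ for all $X$, where $\bar X$ is the complement of $X$.

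**Ported graphs.** A *port* is an edge that has only one of its ends in the graph under consideration. All ported graphs have maximum degree at most three, ports included. For a vertex set $X$, let $p(X)$ be the number of ports at $X$, and let $d(X)=p(X)+e(X,\bar X)$. We regard the subgraph induced by $X$ as a ported graph with $d(X)$ ports.

Throughout, $L\ge 3$ is an integer such that all ported graphs have at most $2^{L-3}$ vertices. We write $x\gtrsim y$ for $x\ge y/L^{O(1)}$. All hidden constants are absolute.

**Definition 3.** For $0<\beta\le1$, a ported graph is *$\beta$-well-linked* if $e(X,\bar X)\ge\beta\min(p(X),p(\bar X))$ for every vertex set $X$.

This property survives when ports are forgotten. By the max-flow min-cut theorem, supplies in $[-a,a]$ on the ports that sum to zero can be routed with at most $a/\beta$ units on each edge. We also use the fact that edge-disjoint paths have disjoint interiors, as degrees are at most three.

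The next three lemmas are standard.

**Lemma 4.** *A $\beta$-well-linked graph with $p$ ports has treewidth at least $\beta p/3-1$.*

*Proof.* Some bag $Z$ of an optimal tree decomposition leaves only components with at most $p/2$ ports. Each such component $Y$ satisfies $e(Y,Z)\ge\beta p(Y)$. Summing gives $\beta p\le d(Z)\le3|Z|$. ∎

**Lemma 5.** *Let $0<\alpha\le1/(8L)$. A graph with $p$ ports can be partitioned into $\alpha$-well-linked induced subgraphs with at most $4\alpha Lp$ edges between them. In particular, the parts have at most $2p$ ports in total.*

*Proof.* As long as some part is not $\alpha$-well-linked, split it along a violating cut. Suppose the part has $d=a+a'$ ports, where $a\le a'$ are the numbers on the two sides, and the cut has $x<\alpha a$ edges. Then $a+x\le d/\sqrt2$ and $a'+x\le d$. Hence $\sum_Y d(Y)\log d(Y)$ changes by at most $2xL-a/2\le-x/(4\alpha)$. This sum is initially at most $pL$ and is never negative. ∎

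A *wire* is a path that joins two ports of a family of disjoint ported graphs and otherwise avoids these graphs.

**Lemma 6.** *Let $U_1,\dots,U_m$ be disjoint $\beta$-well-linked graphs, and let $W$ be their union with a set of wires that have disjoint interiors. Choose $p_i$ unused ports of each $U_i$ as the ports of $W$. Let $0<\eta\le1$, and suppose that for every index set $I$, at least $\eta\min(\sum_{i\in I}p_i,\sum_{i\notin I}p_i)$ wires run between $I$ and its complement. Then $W$ is $\eta\beta$-well-linked.*

*Proof.* Given $X\subseteq V(W)$, assign each $U_i$ to a side, $X$ or $\bar X$, that holds at least half of its ports. Call its other ports *stray*. The number of stray ports is at most $1/\beta$ times the number of cut edges inside the graphs $U_i$. A wire between graphs assigned to different sides contains a cut edge or a stray port. Thus $\eta\min(p(X),p(\bar X))$ is at most the number of cut edges on wires plus the number of stray ports. This is at most $e(X,\bar X)/\beta$. ∎

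**Known results.** We rely on the following five statements.

**Proposition 7** ([12]). *A graph of treewidth at least $2s$ has a set $S$ of $s$ vertices such that any two subsets of $S$ of equal size are joined by disjoint paths. In particular, $e(X,\bar X)\ge\min(|S\cap X|,|S\setminus X|)$ for all $X$.*

**Proposition 8** ([4]). *A graph of treewidth at least $k$ has a minor with maximum degree three, $O(k^4)$ vertices, and treewidth $\Omega(k/\mathrm{polylog}\,k)$.*

**Proposition 9** (hairy path-of-sets systems [5, 9]). *There is a constant $c$ such that the following holds for $\ell,w\ge2$ and $K\ge w(\ell\log K)^c$, where $K\ge2$. Every graph of treewidth at least $K$ contains disjoint subgraphs $C_1,\dots,C_\ell,S_1,\dots,S_\ell$ with disjoint $w$-element sets $A_i,B_i,X_i\subseteq V(C_i)$ and $Y_i\subseteq V(S_i)$ such that:*

1. *There are $w$ paths from $B_i$ to $A_{i+1}$ for each $i<\ell$, and $w$ paths from $X_i$ to $Y_i$ for each $i$. All these paths are disjoint, and their interiors avoid the $2\ell$ subgraphs.*
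2. *Every subset of $A_i$ is joined by disjoint paths in $C_i$ to every equally large subset of $B_i$. The same holds with $X_i$ in place of $B_i$.*
3. *Any two disjoint subsets of $Y_i$ of equal size are joined by disjoint paths in $S_i$.*

**Proposition 10** ([11]). *There is a constant $\eta\in(0,1)$ with the following property. Let $N$ be even, and fix any rule that answers each bisection of an $N$-element set with a perfect matching between its halves. Then $O(\log^2N)$ bisections can be chosen, one after another, so that the union of the answers has expansion $\eta$.*

We fix this $\eta$, and an integer $\gamma=O(L^2)$ such that $\gamma-1$ bisections suffice for all $N\le2^L$.

**Proposition 11** ([8]). *There is a constant $c$ such that every $N$-vertex graph with maximum degree $\Delta$ and expansion $\varphi\in(0,1)$ contains, as a minor, every graph with at most $(\varphi/\Delta)^c\,N/(c\log N)$ vertices and edges.*

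## 3 Win/Win argument for splitting treewidth

From now on we work in a fixed graph $G$ of maximum degree three. Progress is measured by the following notion. Its constant $c_0$ is fixed in §3.4.

**Definition 12.** For $K,b\ge1$, a subgraph $U$ of $G$ is *$(K,b)$-sparse* if $\mathrm{tw}(U)\ge K$ and some set of at most $KL^{c_0}$ vertices can be deleted from $U$ so that the rest has treewidth at most $b$.

Sparse subgraphs are supplied by the next lemma, which we prove in §4. It plays the role of the forest in [1].

**Lemma 13.** *Let $U$ be a $\beta$-well-linked graph with $p$ ports, let $1\le s\le p$, and put $\alpha=\beta/(64L)$. Then $U$ contains disjoint $\alpha$-well-linked subgraphs $U_1,\dots,U_m$, whose ports are ports of $U$, such that:*

1. *the number $p_i$ of ports of $U_i$ is at least $s$, and $\sum_ip_i\ge\beta p/8$;*
2. *deleting $O(p_i/\alpha)$ suitable vertices from $U_i$ leaves treewidth $O(s/\alpha)$.*

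### 3.1 The procedure

The main step is the following dichotomy.

**Theorem 14.** *There is a constant $c_1$ such that the following holds for $r\ge1$, $t\ge L^{c_1}$, and $K\ge(r+b)t^{c_1}$. Every $(K,b)$-sparse graph contains*

1. *at least $K/((r+b)t^{c_1})$ disjoint subgraphs of treewidth at least $r$, or*
2. *a $(K',b')$-sparse subgraph with $K'\ge K/L^{c_1}$ and $b'\le b/\sqrt t$.*

We postpone its proof and first show how it is used. We may assume $r\ge2$. Then it suffices to find our subgraphs in a subdivision of a minor of the given graph.

---

**Procedure S** (*Splitting*). *Given a graph of treewidth at least $k$, it returns disjoint subgraphs of treewidth at least $r$.*

**S1** (Normalize) Pass to the minor from Proposition 8, and take a set $S$ as in Proposition 7, of size half its treewidth, rounded down. For each $v\in S$, subdivide an edge at $v$ and attach a port to the new neighbor of $v$. Call the result $G$, and choose $L=O(\log k)$.

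**S2** (Thin out) Apply Lemma 13 to $G$ with $\beta=1/2$ and $s=\lceil6r/\alpha\rceil$. Put $K_i=\alpha p_i/6$.

**S3** (Refine) Let $t=L^{c_1}2^{\sqrt{\log r\log L}}$, and let $\Lambda$ be as defined below. Treat each $U_i$ separately.

* **S3a** If $K_i\le r\Lambda$, return $U_i$.
* **S3b** Otherwise apply Theorem 14, and repeat with the new sparse subgraph as long as outcome 2 occurs. Return the subgraphs from outcome 1.

---

*Proof of Theorem 2.* The graph $G$ has $k/(\log k)^{O(1)}$ or more ports, which is at least $s$ if $c$ is large. It is $1/2$-well-linked. Indeed, a cut $X$ has at least $\min(|S\cap X|,|S\setminus X|)$ edges, and it also has one edge for each $v\in S$ that it separates from the port next to $v$.

By Lemma 4 we have $\mathrm{tw}(U_i)\ge K_i\ge r$. By Lemma 13, the graph $U_i$ is $(K_i,b_0)$-sparse for some $b_0=O(rL^2)$, and $\sum_iK_i\ge k/(\log k)^{O(1)}$.

Outcome 2 divides $b$ by at least $\sqrt t$, and $b\ge1$ holds throughout. So it occurs at most
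$$j=\frac{2\log b_0}{\log t}\le2\sqrt{\frac{\log r}{\log L}}+O(1)$$
times in S3b. Define
$$\Lambda=(1+b_0/r)\,t^{c_1}L^{c_1j}=2^{O(\sqrt{\log r\log L})}L^{O(1)}.$$
During S3b the current value of $K$ is at least $K_i/L^{c_1j}>(r+b_0)t^{c_1}$, so Theorem 14 always applies. Both S3a and S3b therefore return at least $K_i/(r\Lambda)$ subgraphs. The total is at least $k/(r\Lambda(\log k)^{O(1)})$, which is at least $h$ if $c$ is large. ∎

### 3.2 Overview of the proof of Theorem 14

We need well-linked subgraphs whose ports lead into many linked sets at once.

**Definition 15.** A *hub* consists of disjoint subgraphs of $G$ of two kinds, *gates* $U_1,\dots,U_m$ and *colors*. Every port of a gate is an edge from that gate to a color, and $U_i$ has the same number $q_i$ of ports to each color. Moreover, any two disjoint, equally large sets of ports to one color are joined by disjoint paths through that color.

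Put $\beta=1/(64\gamma L)$ for the rest of §3. Note that $\beta$, $\gamma$, and $\eta$ do not depend on $c_0$.

**Lemma 16.** *Every $(K,b)$-sparse graph, with $K$ at least a sufficiently large power of $L$, contains a hub with $2\gamma$ colors and $m$ gates such that all gates are $\beta$-well-linked, all $q_i$ have the same value $q\le48bL$, and $mq\gtrsim K$.*

The colors allow us to connect the gates like an expander.

**Lemma 17.** *In a hub with $\gamma$ colors and $\sum_iq_i$ even, there are wires through the first $\gamma-1$ colors, with disjoint interiors, such that at least $\eta\min(\sum_{i\in I}q_i,\sum_{i\notin I}q_i)$ of them run between $I$ and its complement, for every set $I$ of gates.*

*Proof.* Divide the ports of $U_i$ into $q_i$ *tokens*, each with one port of every color. Apply Proposition 10 to the tokens. Answer the $j$-th bisection by linking, through color $j$, the ports of one half to the ports of the other half. ∎

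Now assume the hypotheses of Theorem 14, with $c_1$ sufficiently large, and take the hub from Lemma 16. Since $mq\gtrsim K$ and $q\le48bL$, we have $m\ge2$. We discard a gate if necessary to make $m$ even. Apply Lemma 17 to the first $\gamma$ colors. The other $\gamma$ colors are the *reserve*.

A wire between two distinct gates is *light* if fewer than $q/t$ wires join these two gates, and *heavy* otherwise. We have no influence on which wires are light, but both extremes are useful.

**Lemma 18.** *If fewer than $\eta mq/8$ wires are light, then outcome 1 holds.*

**Lemma 19.** *If at least $\eta mq/8$ wires are light, then outcome 2 holds.*

Theorem 14 follows from Lemmas 16, 18, and 19.

### 3.3 Proof of Lemma 18: Heavy wires give many subgraphs

We first find an expander made of heavy wires. Let $I$ be a largest set of at most $m/2$ gates that is left by at most $\eta q|I|/2$ heavy wires. At least $\eta q|I|/2$ light wires leave $I$, so $|I|<m/4$. Let $R$ be the set of the other gates.

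We claim that every $J\subseteq R$ with $|J|\le|R|/2$ has at least $\eta q|J|/8$ heavy wires to $R\setminus J$. Otherwise fewer than $\eta q(|I|/2+|J|/8)\le3\eta qm/16$ heavy wires leave $I\cup J$. The choice of $I$ then gives $|I\cup J|>m/2$, while $|I\cup J|\le5m/8$. So at least $3\eta qm/8$ wires leave $I\cup J$, and more than $\eta qm/4$ of them are heavy. This contradiction proves the claim.

Let $F$ be the simple graph on $R$ in which two gates are adjacent if heavy wires join them. A gate has at most $\gamma q$ wire ends. Hence $F$ has maximum degree at most $\gamma t$ and expansion $\eta/(8\gamma)$.

Put $\rho=\lceil3(r+1)t/(\beta q)\rceil$. Bounded-degree expanders provide a graph with $O(\rho)$ vertices and edges and treewidth at least $2\rho$. We apply Proposition 11 to a disjoint union of copies of this graph. It follows that $F$ contains at least $\lfloor m/(\rho\,t^{O(1)})\rfloor$ disjoint subgraphs of treewidth at least $2\rho$.

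Let $F'$ be one of them, and let $S$ be a set of $\rho$ gates in $F'$ as in Proposition 7. Put $\mu=\lceil q/t\rceil$. Let $W$ consist of the gates of $F'$ and $\mu$ wires for each edge of $F'$. As ports of $W$, take $\mu$ ports of color $\gamma$ at each gate in $S$. By Lemma 6, applied with $1$ in place of $\eta$, the graph $W$ is $\beta$-well-linked. Lemma 4 gives $\mathrm{tw}(W)\ge\beta\mu\rho/3-1\ge r$.

Disjoint subgraphs $F'$ give disjoint graphs $W$. Finally, $\rho q\le(r+b)t^{O(1)}$ and $mq\gtrsim K$, so the number of these graphs is as required in outcome 1. ∎

### 3.4 Proof of Lemma 19: Light wires give a sparser subgraph

Since light wires exist, we have $q/t>1$. Divide the gates into *branch gates* and *routers* so that at least half of the light wires run between the two classes. We keep only these wires. At each branch gate, we forget all ports that do not belong to a kept wire.

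**Thinning the branch gates.** Put $D=32\gamma^2L/\beta$ and $s=\lceil Dq/t\rceil\le2Dq/t$. Discard the branch gates with fewer than $s$ ports. As $t\ge L^{c_1}$, this loses at most $ms\le\eta mq/32$ wires, and at least $\eta mq/32$ remain.

Apply Lemma 13 to every remaining branch gate, and call the resulting subgraphs *pieces*. They are $\alpha$-well-linked for $\alpha=\beta/(64L)$. Their numbers of ports satisfy $p_i\ge s$ and $\sum_ip_i\ge\beta\eta mq/256$.

**Connecting the pieces to the reserve.** Give each router one of the $\gamma$ reserve colors, independently and uniformly at random. Fix a piece $i$ and a reserve color $j$. The number of wires from the piece to routers of color $j$ has mean $p_i/\gamma\ge Dq/(t\gamma)$. It is a sum of independent variables that are smaller than $q/t$, because the wires are light. By the Chernoff bound, it is below $p_i/(2\gamma)$ with probability at most $\exp(-D/(8\gamma))$. There are at most $2^L\gamma$ pairs $(i,j)$, so we can fix a coloring in which this never happens.

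Send $\beta/\gamma$ units of flow along every wire that leaves a piece. A router receives at most $\beta q$ units. It passes them on evenly to its $q$ ports of its own color. As the router is $\beta$-well-linked, this needs at most one unit on each edge. In this way piece $i$ sends at least $\beta p_i/(2\gamma^2)\ge2$ units to each reserve color.

Let $q_i'$ be the largest even integer not exceeding $\beta p_i/(2\gamma^2)$, so that $q_i'\ge\beta p_i/(4\gamma^2)$. By integrality of flows, for each reserve color $j$ there are edge-disjoint paths, $q_i'$ from each piece $i$, that run through wires and routers of color $j$ and end with distinct ports to color $j$. Different colors use different wires and routers. Add the interiors of these paths to their colors. We obtain a new hub with $\gamma$ colors, whose gates are the pieces.

**The new sparse graph.** Put $N=\sum_iq_i'\gtrsim K$ and apply Lemma 17 to the new hub. Let $W$ be the union of the pieces and the new wires, with the $N$ ports of the last color as its ports. By Lemmas 6 and 4,
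$$\mathrm{tw}(W)\ge\eta\alpha N/3-1\ge K':=\eta\alpha N/6\gtrsim K.$$

Delete from $W$ the vertex sets given by Lemma 13, as well as the at most $\gamma N$ vertices at which the wires end. What remains has treewidth at most
$$b'=O(s/\alpha)\le L^{O(1)}b/t\le b/\sqrt t.$$
Since $\sum_ip_i\le4\gamma^2N/\beta$, we have deleted $O(\gamma^2/(\alpha^2\beta))\cdot K'$ vertices. The factor in front of $K'$ is bounded by a power of $L$ that does not depend on $c_0$. We choose $c_0$ to be at least its exponent, and large enough for step S2, where the corresponding factor is $O(L^2)$. Then $W$ is $(K',b')$-sparse. ∎

### 3.5 Proof of Lemma 16: Sparse graphs contain hubs

We first build gates with three directions. Put $\alpha_0=1/(8L)$.

**Lemma 20.** *Let $C$ be a graph whose ports form three sets $A,B,X$ of size $w\ge1$. Assume that every subset of $A$ is joined by disjoint paths to every equally large subset of $B$, and likewise of $X$. Assume also that deleting at most $\sigma w$ vertices leaves treewidth at most $b$, where $\sigma,b\ge1$. Then there are a power of two $\lambda\le48bL$ and the following objects in $C$.*

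1. *Disjoint $\alpha_0$-well-linked induced subgraphs, called* junctions.
2. *A set of $\Omega(w/(\sigma^2L))$ disjoint paths from $A$ to $B$, called* strands. *Each strand meets exactly one junction, and each junction meets exactly $\lambda$ strands.*
3. *For each junction, $\lambda$ paths from it to $X$, called* legs. *All legs are edge-disjoint, and their interiors avoid all strands and junctions.*

*Proof.* Partition $C$ by making each deleted vertex a part and applying Lemma 5 to the rest, which has at most $6\sigma w$ ports. The parts $Y$ are $\alpha_0$-well-linked and satisfy $\sum_Yd(Y)\le15\sigma w$. Lemma 4 gives $d(Y)\le48bL$.

Take $w$ disjoint paths from $A$ to $B$. A path that meets $Y$ uses at least two of the $d(Y)$ ports of $Y$. Hence at most $w/4$ paths meet more than $\tau=30\sigma$ parts, and we discard them. Next put $\varepsilon=1/(60\sigma)$. As long as some part $Y$ meets at least one but fewer than $\varepsilon d(Y)$ of the remaining paths, discard these paths. This happens at most once per part, so it costs at most $w/4$ paths. Call a part *occupied* if it meets one of the at least $w/2$ paths that remain.

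Link a subset of $X$ to the ports in $A$ of the remaining paths. Stop each linking path when it first enters an occupied part. This produces at least $w/2$ legs. If $x_Y$ of them end at $Y$, then $x_Y\le d(Y)$.

Select each occupied part independently with probability $1/(4\tau)$. Call a selected part *good* if at least half of its paths meet no other selected part. By Markov's inequality, a selected part is good with probability at least $1/2$. So for some selection, the good parts receive at least $w/(16\tau)$ legs.

A good part $Y$ has at least $\varepsilon x_Y/2$ paths that meet no other selected part. If $x_Y\ge1$, there is therefore a power of two $\lambda_Y\ge\varepsilon x_Y/4$ such that $Y$ has $\lambda_Y$ such paths and $\lambda_Y$ legs. At most $L$ values of $\lambda_Y$ occur. Keep the parts, paths, and legs for the value that gives the most paths. ∎

*Proof of Lemma 16.* Put $\Gamma=2\gamma$. Apply Proposition 9 with $\ell=2(\Gamma+1)L+1$ and $w\gtrsim K$. For every even $i$, apply Lemma 20 to $C_i$, with the edges of the connecting paths at $A_i$, $B_i$, and $X_i$ as ports. By sparseness we may take $\sigma=L^{O(1)}$.

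Some $\Gamma+1$ of these applications yield the same $\lambda$. We call them *layers* $0,\dots,\Gamma$, in their natural order, and we discard junctions until all layers have the same number $m_0$ of them. Then $m_0\lambda\gtrsim K$.

At least one subgraph $C_i$ lies between any two layers. So we can join the strands of consecutive layers into $m_0\lambda$ disjoint paths, which we still call strands. Each of them meets exactly one junction in every layer. We extend the legs of each layer to the corresponding set $Y_i$, and we write $S^j$ for the subgraph $S_i$ that belongs to layer $j$.

**Sources.** The junctions of layer $0$ are the *sources*. Put
$$\xi=\frac1{10\Gamma^2},\qquad D=\frac{8}{\alpha_0\xi^2},\qquad q=\lceil\lambda/D\rceil .$$
A source $u$ is *concentrated* in layer $j\ge1$ if some junction of that layer meets at least $\lambda/D$, and hence at least $q$, of the strands of $u$. In this case $u$ *claims* one such junction. Otherwise $u$ is *spread* in layer $j$, which implies $\lambda>D$ and $q\le2\lambda/D$. Every junction is claimed by at most $D$ sources.

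Independently, make each source *active* with probability $\xi/D$, and make each other junction a *diverter* with probability $\xi$. A junction is *blocked* for $u$ if it is a diverter or is claimed by an active source other than $u$. This has probability at most $2\xi$. An active source $u$ is *successful* if the following holds for every layer $j\ge1$.

* If $u$ is concentrated in layer $j$, then at least half of its strands through the claimed junction meet no blocked junction in layers $1,\dots,j$.
* If $u$ is spread in layer $j$, then at least $\xi\lambda/4$ of its strands meet no blocked junction before layer $j$ and meet a diverter in layer $j$.

By Markov's inequality, the first condition fails with probability at most $4\xi\Gamma$. Similarly, except with probability $4\xi\Gamma$, at least $\lambda/2$ strands of $u$ meet no blocked junction before layer $j$. Condition on these strands. If $u$ is spread, the number of them that meet a diverter in layer $j$ is a sum of independent variables below $\lambda/D$, with mean at least $\xi\lambda/2$. By Chebyshev's inequality, it is below $\xi\lambda/4$ with probability at most $8/(\xi D)\le\xi\Gamma$.

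An active source is thus successful with probability at least $1-5\xi\Gamma^2=1/2$. Fix an outcome with $m\ge m_0\xi/(2D)$ successful sources. Then $mq\gtrsim K$ and $q\le\lambda\le48bL$.

**Gates and colors.** The gate of a successful source $u$ is the union of $u$, its claimed junctions, and one subpath of each of its strands. This subpath starts at the last vertex of the strand in $u$. It stops just before the first junction that is blocked for $u$, or at the end of the strand if there is none. The junctions claimed by $u$ are not blocked for $u$, but they are blocked for every other source. Hence the gates are disjoint, and they avoid all diverters.

If $u$ is concentrated in layer $j$, its ports of color $j$ are the first edges of $q$ legs of the claimed junction.

Now consider all successful sources that are spread in layer $j$. Send $\alpha_0$ units along each of their strands that stops at a diverter of this layer. A diverter is $\alpha_0$-well-linked and has as many legs as strands, so it can pass this flow on to its legs with at most one unit per edge. Each source sends at least $\alpha_0\xi\lambda/4\ge q$ units. By integrality, $q$ strands of each source can be continued through the diverters to distinct legs by edge-disjoint paths. The edges by which these strands enter the diverters are the ports of color $j$.

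Color $j$ consists of $S^j$ and the paths just described that lead from the ports to $S^j$. By Proposition 9(3), we have a hub.

It remains to show that the gate of $u$ is well-linked. For each color, its $q$ ports can each send one unit back to the edges by which the strands leave $u$, with at most two units arriving on each of these edges. In the spread case, the flow simply follows the strands. In the concentrated case, it first crosses the claimed junction to at least $q/2$ strands, with at most $2/\alpha_0$ units per edge.

Given two disjoint sets of ports of equal size, we use these flows forwards for one set and backwards for the other, and we balance them inside $u$. This puts at most $4\Gamma/\alpha_0=1/\beta$ units on each edge. Hence the gate is $\beta$-well-linked. ∎

## 4 Proof of Lemma 13: Growing pieces behind a separation

We first remove parts of large treewidth that are hidden behind small cuts.

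**Lemma 21.** *If $U$ is $\beta$-well-linked and loses this property whenever an edge is deleted, then $\mathrm{tw}(U[Y])\le5d(Y)$ for every vertex set $Y$.*

*Proof.* By minimality, every edge lies in a cut $X$ that is minimum among all cuts that split the ports in the same way.

Suppose first that $Y$ carries no port of $U$. If $U[Y]$ has an edge, take such a cut $X$ through it, and put $Y_1=Y\cap X$ and $Y_2=Y\setminus X$. Moving $Y_1$ to the other side does not decrease the cut, so $e(Y_1,Y_2)\le e(Y_1,\bar Y)$. Hence $d(Y_2)\le d(Y)$, and symmetrically $d(Y_1)\le d(Y)$.

By induction on $|Y|$, it follows that $U[Y]$ has a tree decomposition of width at most $2d(Y)$ in which one bag contains all vertices with a neighbor outside $Y$. This is clear if $U[Y]$ has no edge. Otherwise we join the decompositions for $Y_1$ and $Y_2$ by a new bag, consisting of the vertices of each $Y_i$ that have a neighbor outside $Y_i$.

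For general $Y$, remove the at most $p(Y)$ vertices that carry ports. The rest $Y'$ satisfies $d(Y')\le2d(Y)$, so $\mathrm{tw}(U[Y])\le p(Y)+4d(Y)$. ∎

*Proof of Lemma 13.* Delete edges until Lemma 21 applies, and put $a=\lceil240s/\alpha\rceil$. If $a>p/2$, then $\mathrm{tw}(U)\le5p\le10a$, and $U$ itself is the only subgraph we need. So assume $a\le p/2$.

**Cores.** A *core* is an inclusion-minimal vertex set $Y$ such that $U[Y]$ is $\alpha$-well-linked and $d(Y)\ge a$. Cores have two properties.

(a) *Deleting at most $d(Y)$ vertices from $U[Y]$ leaves treewidth at most $5a$.* Delete any vertex and apply Lemma 5 to the rest. There are at most $(d(Y)+3)/2$ edges between the parts, and we delete one end of each. By minimality of $Y$, every part has fewer than $a$ ports, so Lemma 21 bounds its treewidth.

(b) *Every $X\supseteq Y$ satisfies $d(X)\ge\alpha d(Y)/30$.* Indeed, Lemmas 21 and 4 give $5d(X)\ge\mathrm{tw}(U[Y])\ge\alpha d(Y)/6$.

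**Adding one core.** Join all ports to a new sink $z$, and give all edges and ports capacity one. For a vertex set $A$, let $\rho(A)$ be the maximum value of a flow from $A$ to $z$.

*Claim. If $\rho:=\rho(A)<\beta p/4$, then there is a core $Y$, disjoint from $A$, with $\rho(A\cup Y)\ge\rho+\alpha d(Y)/120$.*

Among the maximum flows from $A$ to $z$, choose an acyclic one $f$ that minimizes the excess $\sum_e\max(|f(e)|-\frac12,0)$. Call a path *slack* if each of its edges carries a net flow of less than $\frac12$ in the direction of travel. Let $A'$ be the set of vertices with no slack path to $z$.

Since $f$ is maximum, $A\subseteq A'$. Every edge or port leaving $A'$ carries at least $\frac12$ outwards, so $d(A')\le2\rho$. If an edge carries more than $\frac12$ from $u$ to $v$, then $u\in A'$. Otherwise we could shift a small amount from a flow path $u,v,\dots,z$ to a slack path from $u$ to $z$, which would reduce the excess. Hence all edges and ports with no end in $A'$ carry at most $\frac12$.

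Let $B\supseteq A'$ minimize $d(B)$, so that $d(B)\le2\rho<\beta p/2$. Apply Lemma 5 to $U[\bar B]$, which has at most $2p$ ports. There are at most $\beta p/8$ edges between the parts. Suppose that every part $X$ has $d(X)<a$. Then $p(X)<p/2$, and so $e(X,\bar X)\ge\beta p(X)$. Summing over the parts gives $\beta p\le\beta p/4+d(B)$, a contradiction. So some part contains a core $Y$.

Let $X\supseteq Y$ be disjoint from $B$. From $d(B\cup X)\ge d(B)$ we get $e(X,B)\le d(X)/2$. Together with (b), this shows that every cut between $Y$ and $z$ has capacity at least $\alpha d(Y)/60$ even after $B$ is deleted. Thus there is a flow of this value from $Y$ to $z$ that avoids $B$. Half of it can be added to $f$ without violating any capacity. This proves the claim.

**The pieces.** Starting from $A=\emptyset$, add cores by the claim until $\rho(A)\ge\beta p/4$. We obtain disjoint cores $Y_1,Y_2,\dots$ whose union $A$ also satisfies $\rho(A)\ge\alpha\sum_id(Y_i)/120$.

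Take $\rho(A)$ edge-disjoint paths from $A$ to $z$ whose interiors avoid $A$, and let $p_i$ be the number that start in $Y_i$. Discard the cores with $p_i<\alpha d(Y_i)/240$. This loses at most half of the paths. The remaining cores satisfy $p_i\ge s$ and $\sum_ip_i\ge\beta p/8$.

Let $U_i$ be the union of $U[Y_i]$ and its $p_i$ paths, where the last edges of these paths are the ports of $U_i$. The graphs $U_i$ are disjoint. Each is $\alpha$-well-linked, because it arises from $U[Y_i]$ by forgetting some ports and prolonging the others to pendant paths. By (a), deleting at most $d(Y_i)\le240p_i/\alpha$ vertices leaves treewidth at most $5a=O(s/\alpha)$. ∎

## 5 Conclusion

The remaining question is whether the factor $2^{O(\sqrt{\log r\log\log k})}$ can be removed, as Conjecture 1 predicts. In our proof it has a single cause. Each application of Lemma 19 loses a polylogarithmic factor, and these losses multiply. A way to carry out all rebuilding steps inside one hub, so that their costs add up, would prove the conjecture.

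We also do not know whether the subgraphs can be arranged along a path with comparable efficiency. Does treewidth $(\ell w)^{1+o(1)}$ force a path-of-sets system [5] of length $\ell$ and width $w$?
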